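\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FTA}{\FF_n\times\ZZ^m}
\newcommand{\II}{\mathcal{I}}
\newcommand{\conf}{\chi_{\II}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A direct realization of intersection configurations\\ in free and free times free-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
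An intersection configuration prescribes which of the intersections of $k$ subgroups are to be finitely generated. Delgado, Roy and Ventura proved that each configuration can be realized in a free times free-abelian group $\FTA$, with $n\geq 2$ and $m$ large enough. We give a short, self-contained proof of this theorem: the subgroups are defined by a single formula, and their intersections are determined by counting the roots of a polynomial.

The same formula lowers the bound on $m$, in the worst case, from exponential in $k$ to $\binom{k}{2}$; and we show that this is optimal up to a factor of two. A variant gives a direct proof of the theorem, by the same authors, characterizing the configurations realizable in a free group.
\end{abstract}

\section{Introduction}

A classical theorem of Howson~\cite{Howson} says that two finitely generated subgroups of a free group always have a finitely generated intersection. One central factor is enough to lose this property. In $\FF_2\times\ZZ=\gen{x,y}\times\gen{t}$, the subgroups $\gen{x,y}$ and $\gen{xt,y}$ meet in the group of words with total $x$-exponent zero, which is not finitely generated (see \cite[Proposition~1.1]{DRV} for the history of this example). Intersections of two subgroups in the free times free-abelian (FTFA) groups $\FTA$ were later described by Delgado and Ventura~\cite{DV13,DV22}.

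A list of $k$ subgroups has $2^k-1$ partial intersections, and one may ask which of them can fail to be finitely generated while the others remain so. Delgado, Roy and Ventura called such patterns \emph{intersection configurations}, and proved that all of them occur within the family of FTFA groups.

\begin{thm}[{Delgado--Roy--Ventura, \cite[Theorem~5.5]{DRV}}]\label{thm: DRV}
Let $\II$ be a family of nonempty subsets of $\{1,\ldots,k\}$, let $n\geq 2$, and let $m\geq\sum_{I\in\II}(|I|-1)$. Then there are subgroups $H_1,\ldots,H_k\leqslant\FTA$ such that, for every nonempty $J\subseteq\{1,\ldots,k\}$, the intersection $\bigcap_{i\in J}H_i$ is finitely generated if and only if $J\notin\II$.
\end{thm}

From this they deduced that some finitely presented groups are \emph{intersection-saturated}, that is, realize all configurations at once.

Their proof first treats the case where $\II$ has a single member, and then glues the resulting subgroups together, one member of $\II$ at a time. The difficulty lies in the gluing theorem \cite[Theorem~2.14]{DRV}. It rests on a matrix description of arbitrary multiple intersections in $\FTA$ \cite[Theorem~2.9]{DRV}, and it needs a hypothesis on ranks which has to be carried along the induction.

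Francoeur~\cite{Francoeur} found a short route to intersection-saturated groups, and many new examples, by gluing with direct products instead. That method does not give Theorem~\ref{thm: DRV}: already the product of two non-(finitely generated) subgroups of FTFA groups contains $\FF_2\times\FF_2$, which embeds in no FTFA group. More recently, Delgado, Masseg\'u and Ventura~\cite{DMV} determined the configurations realizable in subgroups of $\mathbb{Q}$. We know of no proof of Theorem~\ref{thm: DRV} other than the original one.

In this paper we prove Theorem~\ref{thm: DRV} with no gluing, no induction, and no general theory of intersections. We define the $k$ subgroups at once, by equations, so that intersecting them just means imposing more equations. The abelian part of an element is read as a list of polynomials, whose leading coefficients are supplied by the free part, and $H_i$ asks these polynomials to vanish at the integer $i$. What remains is to observe that a monic integer polynomial of degree $d$ can have any $d$ prescribed integer roots, but not $d+1$.

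Several ingredients come from earlier work. As in~\cite{DRV}, each member of $\II$ receives its own free letter, and finite generation fails because of affine hyperplanes which meet $r-1$ at a time but not $r$ at a time; compare \cite[Proposition~4.5]{DRV}. The building blocks in~\cite{Francoeur} are also defined by equations. Obtaining hyperplanes in general position by evaluating polynomials is a classical device, familiar from Shamir's threshold scheme~\cite{Shamir}. What we add is the global formula~\eqref{eq: Hi} and its direct verification.

Section~\ref{sec: fg} recalls, with proofs, two standard facts on finite generation, and Section~\ref{sec: conf} fixes the terminology. In Section~\ref{sec: realizing} we prove Theorem~\ref{thm: DRV} in a stronger form (Theorem~\ref{thm: main}): all the members of $\II$ of the same size can share their abelian coordinates. Thus $m=\binom{k}{2}$ always suffices, whereas the bound in Theorem~\ref{thm: DRV} can be as large as $(k-2)2^{k-1}+1$.

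The next two sections are complements, and play no role in that proof. In Section~\ref{sec: free} the same method gives the characterization \cite[Theorem~6.7]{DRV} of the configurations realizable in a free group. In Section~\ref{sec: unrealizable} we show that some configurations require $m\geq\lfloor k^2/4\rfloor$, which also answers a question from~\cite{DRV}. The algorithm for multiple intersections given in~\cite{DRV} is a separate result, which we neither use nor reprove.

\subsection*{General notation and conventions}

We write $[k]=\{1,\ldots,k\}$, and $\FF_n$ for the free group of rank $n$. If $x$ is a letter in a fixed basis of a free group $F$, then $|w|_x$ is the total exponent of $x$ in $w$; the map $w\mapsto|w|_x$ is a homomorphism $F\to\ZZ$. Elements of $F\times\ZZ^m$ are written as pairs, additively in the second coordinate, and $H\pi$ is the image of a subgroup $H$ under the projection $\pi$ onto $F$. Given subgroups $H_1,\ldots,H_k$ and a nonempty $J\subseteq[k]$, we put $H_J=\bigcap_{i\in J}H_i$.

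\section{Finite generation in free times free-abelian groups}\label{sec: fg}

The first lemma moves the problem to the free part, and the second one recognizes the non-(finitely generated) subgroups that we shall meet there.

\begin{lem}\label{lem: projection}
A subgroup $H\leqslant F\times\ZZ^m$ is finitely generated if and only if $H\pi$ is.
\end{lem}

\begin{proof}
The kernel of the epimorphism $H\to H\pi$ is a subgroup of $\ZZ^m$, and so it is finitely generated.
\end{proof}

\begin{lem}\label{lem: height}
Let $x,y$ be distinct letters in a basis of a free group $F$, and let $N\leqslant F$. If $|w|_x=0$ for all $w\in N$, and $x^syx^{-s}\in N$ for all $s\geq 0$, then $N$ is not finitely generated.
\end{lem}

\begin{proof}
Call \emph{height} of a word the maximum of $|u|_x$ over its prefixes $u$. Free reduction does not increase the height, and a concatenation of words of $x$-exponent zero has the largest of their heights. So, if $N$ were finitely generated, the reduced words in $N$ would have bounded height. But $x^syx^{-s}$ is reduced and has height $s$.
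\end{proof}

\section{Intersection configurations}\label{sec: conf}

We follow the terminology of~\cite{DRV}.

\begin{defn}
A \emph{$k$-configuration} is the indicator function $\conf$ of a family $\II$ of nonempty subsets of $[k]$, called its \emph{support}. Subgroups $H_1,\ldots,H_k$ of a group $G$ \emph{realize} $\conf$ if, for every nonempty $J\subseteq[k]$,
\[
H_J\text{ is not finitely generated}\quad\Leftrightarrow\quad J\in\II.
\]
If such subgroups exist, $\conf$ is \emph{realizable in $G$}. The group $G$ is \emph{intersection-saturated} if, for all $k\geq 1$, all $k$-configurations are realizable in it.
\end{defn}

Realizability passes from a group to any group containing it. Since $\FF_n$, for $n\geq 2$, contains free groups of all finite ranks, we may use as many free letters as we wish.

Given $\conf$, let $F$ be the free group with basis $\{y\}\cup\{x_I\mid I\in\II\}$, and put
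\[
F_i=\gen{\,y,\ x_I\mid i\in I\in\II\,}\qquad(i\in[k]).
\]
An element lies in $F_i$ exactly when its reduced word uses only the listed letters. Hence, for every nonempty $J\subseteq[k]$,
\begin{equation}\label{eq: FJ}
F_J=\bigcap_{i\in J}F_i=\gen{\,y,\ x_I\mid J\subseteq I\in\II\,}.
\end{equation}
All these groups are finitely generated. We keep this notation in the next two sections.

\section{\boldmath Realizing $k$-configurations}\label{sec: realizing}

In the theorem below, each size is counted once, however many members of $\II$ have that size.

\begin{thm}\label{thm: main}
Let $\conf$ be a $k$-configuration, and let $R=\{|I|\mid I\in\II\}$. Then $\conf$ is realizable in $\FTA$ for all $n\geq 2$ and $m\geq\sum_{r\in R}(r-1)$.
\end{thm}

\begin{proof}
For $r\in R$, let $P_r\simeq\ZZ^{r-1}$ be the additive subgroup of $\ZZ[z]$ generated by the monomials $z^j$ with $0\leq j<r-1$ (so $P_1=0$). For $w\in F$, let $\|w\|_r$ be the sum of the exponents $|w|_{x_I}$ over the sets $I\in\II$ of size $r$. The group $G=F\times\bigoplus_{r\in R}P_r$ embeds in $\FTA$, so it suffices to realize $\conf$ in $G$. For $i\in[k]$, define
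\begin{equation}\label{eq: Hi}
H_i=\Big\{\big(w,(f_r)_{r\in R}\big)\in G\ \Big|\ w\in F_i,\ \text{ and }\ \|w\|_r\,z^{r-1}+f_r\ \text{ vanishes at $z=i$ for all $r\in R$}\Big\}.
\end{equation}
This is a subgroup, because each of these evaluations is a homomorphism $G\to\ZZ$.

Let $J\subseteq[k]$ be nonempty. An element $w$ lies in $H_J\pi$ if and only if $w\in F_J$ and, for each $r\in R$, some integer polynomial of the form $\|w\|_r\,z^{r-1}+(\text{lower terms})$ vanishes on $J$. If $r>|J|$, there always is one, namely
\[
\|w\|_r\;z^{\,r-1-|J|}\prod_{j\in J}(z-j).
\]
If $r\leq|J|$, only the zero polynomial has so many roots, so there is one exactly when $\|w\|_r=0$. Therefore,
\[
H_J\pi=\{\,w\in F_J\mid \|w\|_r=0\text{ for all $r\in R$ with $r\leq|J|$}\,\}.
\]
By~\eqref{eq: FJ}, the letters $x_I$ in $F_J$ satisfy $I\supseteq J$, and so $|I|>|J|$ unless $I=J$. Thus the only letter on which these equations can bear is $x_J$, and
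\[
H_J\pi=\begin{cases}
F_J & \text{if } J\notin\II,\\
\{\,w\in F_J\mid |w|_{x_J}=0\,\} & \text{if } J\in\II.
\end{cases}
\]
The first group is finitely generated, and the second one is not, by Lemma~\ref{lem: height}. By Lemma~\ref{lem: projection}, the subgroups $H_1,\ldots,H_k$ realize $\conf$.
\end{proof}

Since $\sum_{r\in R}(r-1)\leq\sum_{I\in\II}(|I|-1)$, this proves Theorem~\ref{thm: DRV}. Since $R\subseteq[k]$, it also gives a bound that depends only on $k$.

\begin{cor}\label{cor: binom}
Every $k$-configuration is realizable in $\FF_2\times\ZZ^{\binom{k}{2}}$. \qed
\end{cor}

\begin{exm}
The configuration with support $\{\{1\},\{2,3\},\{1,3,4\},\{2,3,4\}\}$ is realized in \cite[Example~5.7]{DRV} with $m=5$. Here $R=\{1,2,3\}$, so $m=3$ is enough. Call $a,b,c,d$ the letters attached to these four sets, in this order. Then
\[
F_1=\gen{y,a,c},\qquad F_2=\gen{y,b,d},\qquad F_3=\gen{y,b,c,d},\qquad F_4=\gen{y,c,d},
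\]
and $H_i$ consists of the elements $(w,(p,q,s))\in F_i\times\ZZ^3$ such that
\[
|w|_a=0,\qquad |w|_b\,i+p=0,\qquad (|w|_c+|w|_d)\,i^2+qi+s=0.
\]
\end{exm}

The consequence for finitely presented groups now follows just as in \cite[Theorem~5.8]{DRV}.

\begin{cor}
Some finitely presented group is intersection-saturated.
\end{cor}

\begin{proof}
Thompson's group of piecewise linear dyadic homeomorphisms of $[0,1]$ is finitely presented and has a free-abelian subgroup of infinite rank \cite[Theorems~3.4 and~4.8]{CFP}. Its direct product with $\FF_2$ is finitely presented and contains $\FF_2\times\ZZ^m$ for every $m$, so Corollary~\ref{cor: binom} applies.
\end{proof}

\section{The free group case}\label{sec: free}

A configuration $\conf$ is called \emph{Howson} if $J,J'\notin\II$ implies $J\cup J'\notin\II$, for all nonempty $J,J'\subseteq[k]$. The next theorem is proved in~\cite{DRV} by induction on the support, through several operations on configurations. Here the subgroups are again written down at once. The indices $e(I)$ below are a local version of the $\mathsf{1}$-chromatic indices used in that induction.

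\begin{thm}[{Delgado--Roy--Ventura, \cite[Theorem~6.7]{DRV}}]
For $n\geq 2$, the configurations realizable in $\FF_n$ are exactly the Howson ones.
\end{thm}

\begin{proof}
The condition is necessary by Howson's theorem. Conversely, let $\conf$ be Howson, and let $I\in\II$. The union of all the nonempty subsets of $I$ not belonging to $\II$ is either empty or outside $\II$, so it misses some index $e(I)\in I$. This means that
\begin{equation}\label{eq: e}
e(I)\in J\subseteq I\quad\Rightarrow\quad J\in\II.
\end{equation}
Define $H_i=\{w\in F_i\mid |w|_{x_I}=0\text{ for all $I\in\II$ with }e(I)=i\}$. By~\eqref{eq: FJ},
\[
H_J=\{\,w\in F_J\mid |w|_{x_I}=0\text{ for all $I\in\II$ with }e(I)\in J\subseteq I\,\}.
\]
If $J\notin\II$, there is no such $I$, by~\eqref{eq: e}; so $H_J=F_J$ is finitely generated. If $J\in\II$, then $I=J$ is one of them, and Lemma~\ref{lem: height}, with $x=x_J$, shows that $H_J$ is not finitely generated. Hence $\conf$ is realizable in $F$, which embeds in $\FF_n$.
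\end{proof}

\section{Unrealizable configurations}\label{sec: unrealizable}

Finally, we show that polynomials of several different degrees were really needed in Theorem~\ref{thm: main}.

\begin{defn}
A set $I\in\II$ is \emph{critical} for $\conf$ if $|I|\geq 2$ and $I\setminus\{i\}\notin\II$ for every $i\in I$.
\end{defn}

By \cite[Proposition~4.3]{DRV}, a critical set $I$ forces $m\geq|I|-1$. We prove that these contributions add up along a chain. The observation on commutators in the proof also appears in \cite[Theorem~2.9]{DRV}.

\begin{prop}\label{prop: chain}
If $\conf$ is realizable in $\FTA$ and $I_1\subsetneq\cdots\subsetneq I_p$ are critical sets for $\conf$, then $m\geq\sum_{s=1}^p(|I_s|-1)$.
\end{prop}

\begin{proof}
After renumbering the indices, the chain consists of the sets $[r]$, for $r$ in some $S\subseteq\{2,\ldots,k\}$. Let $H_1,\ldots,H_k$ realize $\conf$. For $J\subseteq[k]$, possibly empty, put
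\[
L_J=\{\mathbf{a}\in\ZZ^m\mid(1,\mathbf{a})\in H_j\text{ for all }j\in J\}.
\]

Fix $r\in S$. By Lemma~\ref{lem: projection} and Howson's theorem, $K=\bigcap_{i\in[r]}(H_{[r]\setminus\{i\}}\pi)$ is finitely generated, whereas its subgroup $N=H_{[r]}\pi$ is not. So $N$ has infinite index in $K$. For each $j\in[r]$ we have $K\leqslant H_j\pi$, since $r\geq 2$; and commutators have zero abelian part, so $[K,K]\times\{\mathbf{0}\}\leqslant H_j$. Hence $[K,K]\leqslant N$, and $K/N$ is an infinite, finitely generated abelian group. Take $w\in K$ of infinite order modulo $N$, and vectors $\mathbf{a}_1,\ldots,\mathbf{a}_r$ with $(w,\mathbf{a}_i)\in H_{[r]\setminus\{i\}}$. For $1\leq i<r$, put $\mathbf{v}_{r,i}=\mathbf{a}_i-\mathbf{a}_r$. Then:
\begin{itemize}
\item[(a)] $\mathbf{v}_{r,i}\in L_{[r-1]\setminus\{i\}}$;
\item[(b)] if $q\in\ZZ$ and $q\mathbf{v}_{r,i}\in L_{[r]\setminus\{i\}}+L_{\{i\}}$, then $q=0$.
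\end{itemize}
Indeed, (a) holds because $(w,\mathbf{a}_i)$ and $(w,\mathbf{a}_r)$ both lie in $H_j$ for $j\in[r-1]\setminus\{i\}$. For (b), write $q\mathbf{v}_{r,i}=\mathbf{b}+\mathbf{c}$ with $\mathbf{b}\in L_{[r]\setminus\{i\}}$ and $\mathbf{c}\in L_{\{i\}}$. Then
\[
(w^q,\,q\mathbf{a}_i-\mathbf{b})=(w^q,\,q\mathbf{a}_r+\mathbf{c})\in H_{[r]\setminus\{i\}}\cap H_i=H_{[r]},
\]
so $w^q\in N$ and $q=0$.

It remains to see that the vectors $\mathbf{v}_{r,i}\in\ZZ^m$, for $r\in S$ and $1\leq i<r$, are linearly independent. In a nontrivial integral relation among them, pick a vector $\mathbf{v}_{r,i}$ with nonzero coefficient and $r$ minimal. Any other vector $\mathbf{v}_{r',i'}$ in the relation has $r'\geq r$. By (a), it lies in $L_{\{i\}}$ if $i'\neq i$; and it lies in $L_{[r]\setminus\{i\}}$ if $i'=i$, since then $r'>r$. This contradicts (b).
\end{proof}

\begin{cor}\label{cor: sharp}
Let $n\geq 2$, and let $R\subseteq[k]$ contain no two consecutive integers. The $k$-configuration with support $\{I\subseteq[k]\mid |I|\in R\}$ is realizable in $\FTA$ if and only if $m\geq\sum_{r\in R}(r-1)$. In particular, the least $m=\mu(k)$ for which $\FF_2\times\ZZ^m$ realizes all $k$-configurations satisfies
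\[
\left\lfloor\frac{k^2}{4}\right\rfloor\leq\mu(k)\leq\binom{k}{2}.
\]
\end{cor}

\begin{proof}
The sets $[r]$ with $r\in R$ and $r\geq 2$ form a chain of critical sets, so the first claim follows from Theorem~\ref{thm: main} and Proposition~\ref{prop: chain}. For the second one, take $R=\{k,k-2,k-4,\ldots\}\cap[k]$ and recall Corollary~\ref{cor: binom}.
\end{proof}

The first question in \cite[Section~7]{DRV} asks whether the obstruction in \cite[Proposition~4.3]{DRV} is the only one for a fixed $m$. It is not. For a $k$-configuration, that obstruction can only exclude values $m\leq k-2$; but, by Proposition~\ref{prop: chain}, the $4$-configuration with support $\{\{1,2\},\{1,2,3,4\}\}$ is not realizable in $\FF_n\times\ZZ^3$.

\section{Open questions}

The two bounds in Corollary~\ref{cor: sharp} differ for $k\geq 3$, by a factor of at most two.

\begin{que}
What is the value of $\mu(k)$? Is it $\lfloor k^2/4\rfloor$?
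\end{que}

\end{document}
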